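\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\Spinc}{\ensuremath{\mathrm{spin}^c}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\begin{document}

\title[Free circle actions: a short proof]{A short proof of the
Seiberg-Witten formula for free circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of Baldridge's formula for the Seiberg-Witten
invariants of a $4$-manifold $X$ on which the circle acts freely. Such an
action makes $X$ a circle bundle $\pi:X\to M$ over a $3$-manifold, with an
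Euler class $\chi\in H^2(M;\BZ)$. The formula says that the invariants of $X$
are obtained by adding up those of $M$ along the cosets of $\BZ\chi$:

\begin{thm}[Baldridge~\cite{B1}]\label{thm:main}
Suppose that the circle acts smoothly and freely on a closed, connected,
oriented $4$-manifold $X$ with $b_+\geq2$. For a suitable homology orientation
of $X$, the following holds for every \Spinc\ structure $\xi$ on $X$. If $\xi$
is not a pullback from $M$, then $SW^4_X(\xi)=0$. If $\xi=\pi^*(\xi^*)$, then
\begin{equation}\label{eq:main}
SW^4_X(\xi)=\sum_{\xi'\in\,\xi^*+\BZ\chi}SW^3_M(\xi').
\end{equation}
\end{thm}

In \cite{B1} the class $\chi$ is assumed to be nontorsion. We do not need this
assumption, provided each element of the set $\xi^*+\BZ\chi$ is counted once.
Pullbacks of \Spinc\ structures and the sign conventions are recalled in
section~\ref{sec:setup}.

The original proof combines the gluing theorem of Morgan, Mrowka, and
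Szab\'o~\cite{MMS}, a vanishing theorem for essential spheres, the adjunction
inequality, and the formula for $M\times S^1$. The closest work to ours is
Baldridge's second proof~\cite{B2}, which follows Mrowka, Ozsv\'ath, and
Yu~\cite{MOY} and also covers orbifold quotients. It first proves the vanishing
statement as a separate theorem. It then identifies the moduli spaces of $X$
and $M$, compares the kernels of the two linearizations, and compares
orientations. From these two papers we take the connection on $T^*X$ and the
plan of showing that solutions descend to $M$.

Here all of these steps come from one integration by parts
(Lemma~\ref{lem:square}), used twice. Applied to the equations, it gives a
circle bundle version of the familiar energy identity on a
cylinder~\cite[Chapter~4]{KM}. We write this identity for \emph{every} \Spinc\
structure and keep its topological term. That term is zero for a pullback,
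which forces solutions to descend. For any other structure it can be made
positive, and then there are no solutions at all. Applied to the linearization,
with the fibers made short, the same lemma gives transversality and the sign of
each solution at once. Short fibers were used by Nicolaescu~\cite{N} on Seifert
$3$-manifolds; we need only a norm estimate, and take no limit. From gauge
theory we quote nothing but the definition of the invariants
(Proposition~\ref{prop:def}).

\section{Lifting operators to the circle bundle}

Fix a metric and an orientation on $M$, and a connection form $\eta_1$ on $X$
with integral $2\pi$ over each fiber. Thus $d\eta_1=\pi^*\kappa$ for a
$2$-form $\kappa$ on $M$. For $\epsilon>0$ put $\eta=\epsilon\eta_1$ and give
$X$ the metric $\eta\ot\eta+\pi^*g_M$, in which the fibers have length
$2\pi\epsilon$. After reversing the action if necessary, which does not change
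$\BZ\chi$, the volume form of $X$ is $\eta\wedge\pi^*\vol_M$. Let $T$ be the
vertical vector field with $\eta(T)=1$, and let $\tilde e$ denote the
horizontal lift of a vector field $e$ on $M$. Horizontal forms on $X$ are
sections of $\pi^*\Lambda^*T^*M$, and $*$ always means the Hodge star of $M$.

Let $V\to M$ be a vector bundle with a metric and a compatible connection. A
first order operator on $V$ has the local form $Q=\sum p_j\nabla_{e_j}+p_0$,
and it lifts to the operator
\[ \tilde Q=\sum p_j\nabla_{\tilde e_j}+p_0 \]
on $\pi^*V$. If $V$ and $Q$ are complex, the same formula defines $\tilde Q$
on $\pi^*V\ot L$, for any hermitian line bundle $L\to X$ with a unitary
connection $A$. Norms and inner products below are those of $L^2$, unless we
say that they are pointwise.

\begin{lem}\label{lem:square}
Lifting commutes with taking formal adjoints. If $Q$ is formally self-adjoint,
then
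\[ \|(\pm\nabla_T+\tilde Q)v\|^2=\|\nabla_Tv\|^2+\|\tilde Qv\|^2
\mp\ip{Cv}{v}, \]
where $C=\sum F_A(T,\tilde e_j)\,p_j$ in the twisted case and $C=0$ in the
untwisted case.
\end{lem}

\begin{proof}
The adjoint of $\nabla_e$ is $-\nabla_e-\operatorname{div}e$. Since
$d\eta\wedge\pi^*(\iota_e\vol_M)$ is the pullback of a $4$-form on $M$, it
vanishes, and so $\operatorname{div}\tilde e=\pi^*\operatorname{div}e$. This
gives the first claim. The field $T$ is divergence free, so $\nabla_T$ is
skew-adjoint. The cross term in the square is therefore
$\mp\ip{[\nabla_T,\tilde Q]v}{v}$. Finally $[\nabla_T,\tilde Q]=C$, because
$[T,\tilde e_j]=0$, the coefficients of $\tilde Q$ are pulled back, and the
curvature of $\pi^*V$ is horizontal.
\end{proof}

We shall also use the Gysin sequence
\begin{equation}\label{eq:gysin}
H^0(M)\xrightarrow{\ \cup\chi\ }H^2(M)\xrightarrow{\ \pi^*\ }H^2(X)
\xrightarrow{\ \pi_!\ }H^1(M).
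\end{equation}
Pulled back classes have square zero. Hence $\pi_!$ is injective on a positive
definite subspace of $H^2(X;\BR)$, and $b_1(M)\geq b_+(X)\geq2$. In particular
$\pi^*$ is not zero on $H^2(M;\BR)$.

\section{Setting up the equations}\label{sec:setup}

\subsection{$\mbox{Spin}^c$ structures}

Fix a \Spinc\ structure $\xi_0=(W,\rho)$ on $M$ and a spin connection on $W$.
We follow the conventions of \cite{KM}, so that
$\rho(e^1)\rho(e^2)\rho(e^3)=1$ for an oriented orthonormal coframe. The
pullback $\pi^*\xi_0$ has $W^+=W^-=\pi^*W$, and a covector $f\eta+b$, with $b$
horizontal, acts from $W^+$ to $W^-$ as $f+\rho(b)$.

Twisting $\xi_0$ and $\pi^*\xi_0$ identifies the \Spinc\ structures on $M$ and
on $X$ with isomorphism classes of hermitian line bundles $L'\to M$ and
$L\to X$. Pullback of \Spinc\ structures becomes pullback of line bundles.
By~(\ref{eq:gysin}), the sum in~(\ref{eq:main}) runs over those $L'$ for which
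$\pi^*L'\cong L$.

\subsection{The equations}

For a spinor $\psi$ define the imaginary $1$-form $q(\psi)$ by
$\rho(q(\psi))=(\psi\psi^*)_0$. Equivalently, for imaginary $b$ we have
pointwise
\begin{equation}\label{eq:q}
\ip{\rho(b)\psi}{\psi}=2\ip{b}{q(\psi)}.
\end{equation}
Let $\omega$ be a closed imaginary $2$-form on $M$ and put
$w=[\frac{i}{2\pi}\omega]\in H^2(M;\BR)$. The equations on $M$, for a unitary
connection $B$ on $L'$ and a section $\psi$ of $W\ot L'$, are
\begin{equation}\label{eq:sw3}
*(F_B-\omega)+q(\psi)=0,\qquad D_B\psi=0.
\end{equation}
The fixed curvature of $\det W$ has been absorbed into the perturbation
$\omega$.

On $T^*X=\BR\eta\oplus\pi^*T^*M$ we use the metric connection
$d\oplus\pi^*\nabla^M$. For a unitary connection $A$ on $L$, the associated
Dirac operator on $\pi^*W\ot L$ is $\nabla_T+\tilde D_A$, where
$\tilde D_A=\sum\rho(e^j)\nabla_{\tilde e_j}$ lifts the Dirac operator of $W$.
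Write
\[ F_A-\pi^*\omega=\eta\wedge E+*\beta \]
with $E$ and $\beta$ horizontal $1$-forms, so that $E=\iota_TF_A$. This
$2$-form acts on $W^+$ as $-\rho(E+\beta)$, and we identify its self-dual part
with $E+\beta$. The Seiberg-Witten equations on $X$, perturbed by
$(\pi^*\omega)^+$, are then
\begin{equation}\label{eq:sw4}
E+\beta+q(\phi)=0,\qquad \nabla_T\phi+\tilde D_A\phi=0.
\end{equation}
Let $\M_M(L')$ and $\M_X(L)$ be the sets of solutions of (\ref{eq:sw3}) and
(\ref{eq:sw4}) modulo gauge. A solution is \emph{reducible} if its spinor
vanishes identically.

\subsection{The invariants}\label{sec:inv}

Let $P(A,\phi)$ denote the linearization of (\ref{eq:sw4}) together with the
gauge fixing operator
$(a,\varphi)\mapsto-d^*a+i\operatorname{Im}\ip{\varphi}{\phi}$. Its
counterpart on $M$ is the extended Hessian, which acts on sections of
$V=i\BR\oplus iT^*M\oplus(W\ot L')$ by
\[
H(B,\psi)\begin{pmatrix}f\\ b\\ \varphi\end{pmatrix}=
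\begin{pmatrix}
-d^*b+i\operatorname{Im}\ip{\varphi}{\psi}\\
-df+*db+dq_\psi(\varphi)\\
D_B\varphi+f\psi+\rho(b)\psi
\end{pmatrix}.
\]
Here the hermitian product is pointwise and is linear in the first variable.
By~(\ref{eq:q}), $H$ is formally self-adjoint for the real inner product.

Signs are defined in the same way in both dimensions. The operator $P(A,0)$ is
the sum of an operator on forms and a complex linear Dirac operator. A
\emph{homology orientation} orients the determinant line of the first summand,
and the complex structure orients that of the second. Carry the resulting
orientation along the path $P(A,t\phi)$, $0\leq t\leq1$. If $P(A,\phi)$ is
invertible, its determinant line is $\BR$, and we obtain the \emph{sign} of
$(A,\phi)$. On $M$ one uses the path $H(B,t\psi)$. We fix a homology
orientation of $M$ once and for all.

\begin{prop}[cf. \cite{Mo,OS} and \cite{MT,Bo}]\label{prop:def}
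Let $b_+(X)\geq2$ and $b_1(M)\geq2$.
\begin{enumerate}
\item[(a)] Fix any $\epsilon$, $\omega$, and $L$. If every solution of
\textup{(\ref{eq:sw4})} on $L$ is irreducible and has $P$ invertible, then
$\M_X(L)$ is finite and $SW^4_X(L)$ is the sum of the signs of its points. In
particular $SW^4_X(L)=0$ if there are no solutions.
\item[(b)] For a residual set of closed forms $\omega$, the operator $H$ is
invertible at every irreducible solution of \textup{(\ref{eq:sw3})}, for every
$L'$. If there are also no reducible solutions, then $\coprod_{L'}\M_M(L')$ is
finite and $SW^3_M(L')$ is the sum of the signs of the points of $\M_M(L')$.
\end{enumerate}
\end{prop}

These are the usual definitions. Part (a) includes the fact that any metric
connection on $T^*X$ may replace the Levi-Civita
connection~\cite[Theorem~4.6]{OS}. The replacement changes the Dirac operator
by a fixed term of order zero, and the a priori bound on the spinor survives.

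\section{Understanding the solutions}

\subsection{Completing the square}

\begin{lem}\label{lem:energy}
For any $L$, every solution $(A,\phi)$ of \textup{(\ref{eq:sw4})} satisfies
\begin{multline}\label{eq:energy}
\|E\|^2+\|\nabla_T\phi\|^2+\|\beta+q(\phi)\|^2+\|\tilde D_A\phi\|^2\\
=-4\pi^2\bigl(c_1(L)-\pi^*w\bigr)^2[X].
\end{multline}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:square} to the Dirac operator, for which $C=\rho(E)$.
With~(\ref{eq:q}) this gives
\[ 0=\|\nabla_T\phi+\tilde D_A\phi\|^2
=\|\nabla_T\phi\|^2+\|\tilde D_A\phi\|^2-2\ip{E}{q(\phi)}. \]
The curvature equation gives
\[ 0=\|E+\beta+q(\phi)\|^2
=\|E\|^2+\|\beta+q(\phi)\|^2+2\ip{E}{q(\phi)}+2\ip{E}{\beta}. \]
Add the two lines. Since $E$ and $\beta$ are imaginary, the only remaining
cross term is
\[ 2\ip{E}{\beta}=-\int_X(F_A-\pi^*\omega)\wedge(F_A-\pi^*\omega)
=4\pi^2\bigl(c_1(L)-\pi^*w\bigr)^2[X]. \qedhere \]
\end{proof}

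\subsection{$\mbox{Spin}^c$ structures that do not come from $M$}

\begin{lem}\label{lem:vanish}
If $L$ is not a pullback, then $\M_X(L)$ is empty for a suitable $\omega$.
Hence $SW^4_X(L)=0$.
\end{lem}

\begin{proof}
By~(\ref{eq:gysin}) the class $\pi_!c_1(L)$ is nonzero in $H^1(M;\BZ)$. This
group is torsion free, so by Poincar\'e duality
\[ w\longmapsto (c_1(L)\cup\pi^*w)[X]=\pm(\pi_!c_1(L)\cup w)[M] \]
is a nonzero linear function on $H^2(M;\BR)$. We can therefore choose $w$ so
that $(c_1(L)-\pi^*w)^2=c_1(L)^2-2c_1(L)\cup\pi^*w$ is positive on $[X]$.
Then~(\ref{eq:energy}) is impossible.
\end{proof}

\subsection{Identifying the set $\M_X(L)$}

For the rest of the proof, fix $\omega$ in the residual set of
Proposition~\ref{prop:def}(b) such that $\pi^*w$ is not an integral class. This
is an open dense condition on $\omega$, since $\pi^*\neq0$ on $H^2(M;\BR)$. The
descent argument below is that of \cite[Proposition~5.1.3]{MOY}.

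\begin{lem}\label{lem:descend}
Let $L$ be a pullback. For every $\epsilon$, pulling back solutions is a
bijection
\[ \coprod_{\pi^*L'\cong L}\M_M(L')\longrightarrow\M_X(L), \]
and neither side contains a reducible solution.
\end{lem}

\begin{proof}
Solutions of (\ref{eq:sw3}) clearly pull back to solutions of (\ref{eq:sw4}).
Conversely, let $(A,\phi)$ solve (\ref{eq:sw4}). The class $c_1(L)-\pi^*w$ is
pulled back, so the right side of~(\ref{eq:energy}) is zero and
\[ \iota_TF_A=0,\quad\nabla_T\phi=0,\quad\beta+q(\phi)=0,\quad
\tilde D_A\phi=0. \]
If $\phi\equiv0$, then $F_A=\pi^*\omega$ and $\pi^*w$ is integral, contrary to
our choice. So there are no reducibles on $X$, and hence none on $M$.

Since $\iota_TF_A=0$, the curvature integrates to zero over the preimage of any
path in $M$. Thus $A$ has the same holonomy around every fiber. Along some
fiber $\phi$ is a nonzero parallel section, so this holonomy is trivial. The
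sections of $L$ that are parallel along the fibers are therefore the sections
of a line bundle $L'\to M$ with $\pi^*L'=L$. They are preserved by
$\nabla_{\tilde e}$, because $[\nabla_T,\nabla_{\tilde e}]=F_A(T,\tilde e)=0$.
Hence $(A,\phi)=\pi^*(B,\psi)$ for a pair $(B,\psi)$ on $L'$, and the last two
equations above are~(\ref{eq:sw3}).

An isomorphism between two solutions on $X$ preserves the sections that are
parallel along the fibers, so it descends as well. This construction is
therefore inverse to pullback on isomorphism classes.
\end{proof}

\section{Comparing the signs}

By Proposition~\ref{prop:def}(b) there are only finitely many solutions on $M$
up to gauge, and $H$ is invertible at each. Choose $0<\lambda\leq1$ with
$\|Hv\|\geq\lambda\|v\|$ at all of them. Nothing on $M$ depends on $\epsilon$,
so we may now fix $\epsilon\leq1$ with
\[ \epsilon\max|\kappa|<\lambda. \]

\begin{lem}\label{lem:sign}
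There is a homology orientation of $X$ such that, for every $L'$ and every
solution $(B,\psi)$ on $L'$, the operator $P$ is invertible at $\pi^*(B,\psi)$
and the two solutions have the same sign.
\end{lem}

\begin{proof}
Put $H_t=H(B,t\psi)$. Write an imaginary $1$-form on $X$ as $a=f\eta+b$ with
$b$ horizontal. Then $P$ acts on sections $(f,b,\varphi)$ of $\pi^*V$. We have
\[ -d^*a=\nabla_Tf-\tilde d^{\,*}b,\qquad
da=\eta\wedge(\nabla_Tb-\tilde df)+\tilde db+\epsilon f\kappa, \]
and $a$ acts on spinors as $f+\rho(b)$. Comparing (\ref{eq:sw4}) with the
formula for $H$, we find that $P(\pi^*B,t\pi^*\psi)$ is the member $P_{1,t}$ of
the family
\[ P_{s,t}=\nabla_T+\tilde H_t+sK,\qquad
K(f,b,\varphi)=(0,\epsilon f\,{*\kappa},0), \]
where $0\leq s,t\leq1$. These operators all have the same elliptic symbol, so
their determinant lines form a line bundle over the square. We examine three
sides of the square.

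\smallskip
\emph{The side $s=0$.} Split a section as $v=v_0+v_1$, where $v_0$ is pulled
back from $M$ and $v_1$ has mean zero on each fiber. The operators $\nabla_T$
and $\tilde H_t$ commute with the circle action, so they preserve this
orthogonal splitting. The fibers have length $2\pi\epsilon$, so
$\|\nabla_Tv_1\|\geq\epsilon^{-1}\|v_1\|$. The untwisted case of
Lemma~\ref{lem:square} gives
\begin{equation}\label{eq:estimate}
\|(\pm\nabla_T+\tilde H_t)v\|^2=\|\nabla_Tv\|^2+\|\tilde H_tv\|^2
\geq\epsilon^{-2}\|v_1\|^2+\|\tilde H_tv_0\|^2.
\end{equation}
The two choices of sign give $P_{0,t}$ and its adjoint. Thus $P_{0,t}$ is the
direct sum of $H_t$, acting on the pulled back sections, and an invertible
operator. This identifies $\det P_{0,t}$ with $\det H_t$, continuously in $t$.
At $t=0$ the identification respects the splitting into forms and spinors, and
the complex structure on spinors.

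\smallskip
\emph{The side $t=1$.} Here the right side of~(\ref{eq:estimate}) is at least
$\lambda^2\|v\|^2$, while $\|K\|<\lambda$. So $P_{s,1}$ is invertible for all
$s$. In particular $P$ is invertible at $\pi^*(B,\psi)$.

\smallskip
\emph{The side $t=0$.} Here $P_{s,0}$ is the sum of a Dirac operator that does
not depend on $s$ and an operator on forms that does not depend on $L'$, $B$,
or $\psi$. At $s=0$ the determinant line of the latter is oriented by the
homology orientation of $M$. Carry this orientation to $s=1$. The result is a
homology orientation of $X$, the same for all solutions, and it is the one we
choose.

\smallskip
Now carry the orientation of $\det P_{0,0}=\det H_0$ to the corner $(1,1)$ in
two ways. The route through $(1,0)$ gives the sign of $\pi^*(B,\psi)$, by
definition. The route through $(0,1)$ first gives the sign of $(B,\psi)$, and
then leaves it unchanged because it runs through invertible operators. The
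square is simply connected, so the two signs agree.
\end{proof}

If $L$ is a pullback, Lemmas~\ref{lem:descend} and~\ref{lem:sign} show that
Proposition~\ref{prop:def}(a) applies, and that the two sides
of~(\ref{eq:main}) count the same finite set with the same signs. If it is
not, Lemma~\ref{lem:vanish} applies. Theorem~\ref{thm:main} is proved.

\section{Applications and remarks}

\subsection{Two consequences}

The proof used neither the dimension formula nor the result for products, and
it recovers the following known facts (cf.~\cite{B2}).

\begin{cor}
A $4$-manifold $X$ as in Theorem~\ref{thm:main} has simple type. If
$X=M\times S^1$, then $SW^4_X(\pi^*\xi')=SW^3_M(\xi')$ for every \Spinc\
structure $\xi'$ on $M$.
\end{cor}

\begin{proof}
Each moduli space used above is either empty or cut out by an invertible
operator. The second statement is the case $\chi=0$ of~(\ref{eq:main}).
\end{proof}

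\subsection{Remarks}

The two small choices in the proof have separate jobs.

\smallskip
\noindent{\bf 1.} {\it The connection $d\oplus\pi^*\nabla^M$ removes the
curvature of the circle bundle from the Dirac operator. This is why
\textup{(\ref{eq:energy})} has no error term, for any length of the fibers.}

\smallskip
\noindent{\bf 2.} {\it That curvature remains in the linearization, as the term
$K$. Short fibers are used only to make $K$ smaller than $\lambda$.}

\smallskip
When $b_+\geq2$ and a circle action has a fixed point, all the invariants
vanish~\cite{B3}. The form $\eta$ is not defined at such a point, which leaves
us with a question.

\begin{quest}
Is there a version of \textup{(\ref{eq:energy})} for actions with fixed points
that proves this vanishing theorem directly?
\end{quest}

\end{document}
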